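\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definitions}[lemma]{Definitions}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{remark}[lemma]{Remark}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Sinks and cycles]{Sinks and cycles. A short proof of the structure
theorem for the center of a Leavitt path algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the structure theorem for the center of the Leavitt
path algebra of a row-finite graph, due to Corrales Garc\'{\i}a, Mart\'{\i}n
Barquero, Mart\'{\i}n Gonz\'alez, Siles Molina and Solanilla Hern\'andez. We
recover their explicit basis, and we state the theorem with a necessary
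correction of its index sets. The proof uses only the defining relations. It
rests on two facts: a central element is determined by its products with the
sinks and the vertices on cycles, and for a homogeneous element of nonnegative
degree each of these products is a scalar multiple of a single path without
exits.
\end{abstract}

\maketitle

\section{Introduction and preliminary results}

A central element $z$ of a Leavitt path algebra $L_K(E)$ is the sum of its
values $zv$ at the vertices of the graph. Such a value can be a complicated
expression, but at two kinds of vertices it can be read off at once: the sinks
and the vertices on cycles. We show that, when $E$ is row-finite, the whole
structure of the center follows from the values at these vertices.

The center was determined in \cite{AC} for simple Leavitt path algebras, in
\cite{CMMSS1} for prime ones, and in \cite{CMMSS2} for all row-finite graphs.
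The structure theorem \cite[Theorem 3.27]{CMMSS2} reads
$$Z(L_K(E))\cong K^{|X_f^l|}\oplus K^{|X_f^{ec}|}\oplus K[x,x^{-1}]^{|X_f^c|},$$
where the exponents count certain classes of vertices and the powers are direct
sums. It comes with an explicit basis
\cite[Theorems 3.18 and 3.24]{CMMSS2}. We prove these three results for every
row-finite graph and every field. With the index sets exactly as printed, the
formula fails for some graphs: each class must be counted only once, and a cycle
without exits contributes $K[x,x^{-1}]$ only if finitely many paths arrive at
it. The version proved here is the one that the basis in \cite{CMMSS2} yields;
see Remark \ref{printed}.

We know of three earlier proofs. The original one uses the Reduction Theorem,
results from \cite{CMMSS1}, the structure of the corners at line points and at
cycles without exits, and a decomposition of $L_K(E)$ into ideals. Alahmadi and
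Alsulami \cite{AA} use a normal-form basis and the structure theory of a
topological completion of $L_K(E)$. Clark, Mart\'{\i}n Barquero, Mart\'{\i}n
Gonz\'alez and Siles Molina \cite{CMMS}, who also cover graphs that are not
row-finite, use the groupoid model of $L_K(E)$, Steinberg's description of the
center of a groupoid algebra \cite{S}, and the classification of the open
invariant subsets of the unit space.

None of these tools is needed here. One computation (Proposition \ref{value})
treats sinks, cycles with exits and cycles without exits together, in degree
zero and in positive degree. By Lemma \ref{support}, every later identity
between central elements can be checked at these vertices alone. Section
\ref{local} contains these two results and a construction of central elements.
Section \ref{center} deduces the basis and the structure theorem.

Several ideas are borrowed, although we prove everything we use. The relation
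$\sim$, the basis elements, the propagation of scalars along $\sim$ and the use
of finiteness of the support come from \cite{CMMSS2}. Conjugation by a high
power of a cycle appears in \cite{CMMSS1} and
\cite[Proposition 3.20]{CMMSS2}, and clearing ghost edges by multiplying by a
path is familiar from the Reduction Theorem (see \cite{AAS}). Arguments that
isolate one closed path and exclude its exits occur in \cite[Lemma 7]{AA} and
\cite[Section 3]{LO}. Lemma \ref{extension} is the finite case of
\cite[Lemma 4(c)]{AA}, and we verify it through a known criterion for
centrality (compare \cite[Section 5]{L}).

\medskip

Let us fix the terminology. Throughout, $K$ is a field and $E=(E^0,E^1,r,s)$ is
a \emph{row-finite} directed graph, of any cardinality: each vertex emits
finitely many edges. A vertex is a \emph{sink} if it emits none and a
\emph{bifurcation} if it emits at least two.

A \emph{path} of length $|\mu|=n$ is a sequence of edges $\mu=e_1\dots e_n$ with
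$r(e_i)=s(e_{i+1})$; the paths of length $0$ are the vertices. We write
$s(\mu)$, $r(\mu)$ and $\mu^0$ for its first vertex, its last vertex and its set
of vertices. An \emph{exit} of $\mu$ is an edge $f$ such that $s(f)=s(e_i)$ and
$f\ne e_i$ for some $i$. The path is \emph{closed} if $s(\mu)=r(\mu)$. A
\emph{cycle} is a closed path of positive length whose edges have distinct
sources. Every vertex of a closed path of positive length lies on a cycle, and
if such a path has no exits, then it is a power of a cycle without exits.

We say that $u$ \emph{connects to} $v$ if there is a path from $u$ to $v$. The
\emph{tree} $T(u)$ is the set of all such $v$. For $H\subseteq E^0$, let $M(H)$
be the set of vertices that connect to some vertex of $H$. The set $H$ is
\emph{hereditary} if $T(u)\subseteq H$ for all $u\in H$. Its \emph{saturated
closure} $\overline H$ is then obtained by repeatedly adjoining the non-sinks
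all of whose edges end in the set already built. Thus $\overline H$ is
hereditary and $H\subseteq\overline H\subseteq M(H)$.

The \emph{Leavitt path algebra} $L=L_K(E)$ is the $K$-algebra with generators
$v\in E^0$ and $e,e^*$ $(e\in E^1)$ and relations
\begin{enumerate}
\item[(V)] $uv=\delta_{u,v}v$;
\item[(E)] $s(e)e=e=er(e)$ and $r(e)e^*=e^*=e^*s(e)$;
\item[(CK1)] $e^*f=\delta_{e,f}r(e)$;
\item[(CK2)] $v=\sum_{s(e)=v}ee^*$ whenever $v$ is not a sink.
\end{enumerate}
The relations show that $L$ has a $K$-linear involution $*$ which fixes the
vertices and exchanges $e$ and $e^*$. They also show that
$L=\bigoplus_{n\in\mathbb Z}L_n$ is graded, with $v,e,e^*$ of degrees $0,1,-1$.
Let $Z$ be the center of $L$ and put $Z_n=Z\cap L_n$. Since the generators are
homogeneous, $Z=\bigoplus_nZ_n$. Moreover, $Z_n^*=Z_{-n}$.

The following facts are standard.

\begin{lemma}\label{basic}
Let $\alpha,\beta$ be paths.
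\begin{enumerate}[\rm (i)]
\item The product $\alpha^*\beta$ equals $\lambda$ if $\beta=\alpha\lambda$,
equals $\lambda^*$ if $\alpha=\beta\lambda$, and is zero otherwise. Hence $L_n$
is spanned by the elements $\alpha\beta^*$ with $r(\alpha)=r(\beta)$ and
$|\alpha|-|\beta|=n$.
\item If $\alpha$ has no exits, then $\alpha\alpha^*=s(\alpha)$.
\item $k\alpha\ne0$ for every nonzero $k\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow by iterating (CK1) and (CK2), respectively. For (iii),
take the vector space whose basis consists of the infinite paths $e_1e_2\dots$
and the finite paths ending at sinks. Let $v$ fix the basis elements starting at
$v$, let $e$ send $\omega$ to $e\omega$ when $s(\omega)=r(e)$, let $e^*$ send
$e\omega$ to $\omega$, and let all other images be zero. These operators satisfy
the relations. Some basis element $\omega$ starts at $r(\alpha)$, and $k\alpha$
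sends it to $k\,\alpha\omega\ne0$.
\end{proof}

\section{Sinks and cycles}\label{local}

Here we show that a central element is determined by its values at sinks and on
cycles. We then compute these values and construct central elements with
prescribed values.

\begin{definitions}
Let $W$ be the set of vertices which are sinks or lie on a cycle. The
\emph{value} of $z\in Z$ at a vertex $v$ is $zv\in vLv$, and the \emph{support}
of $z$ is $\supp(z)=\{v\in E^0\mid zv\ne0\}$.
\end{definitions}

For each vertex $v$, the map $z\mapsto zv$ is an algebra homomorphism on $Z$. By
(CK1) and (CK2), the values of $z\in Z$ satisfy
\begin{align}
z\,r(\lambda)&=\lambda^*\,(z\,s(\lambda))\,\lambda
  &&\text{for every path }\lambda,\label{down}\\
zv&=\sum_{s(e)=v}e\,(z\,r(e))\,e^*
  &&\text{for every non-sink }v.\label{up}
\end{align}

\begin{lemma}\label{support}
\begin{enumerate}[\rm (i)]
\item If $z\in Z$, then $\supp(z)$ is finite and $M(\supp(z))=\supp(z)$.
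\item Two central elements with the same values on $W$ are equal.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). As $z$ is a finite linear combination of elements $\alpha\beta^*$, its
support is finite and $z=\sum_vzv$. The second assertion follows from
\eqref{down}.

(ii). Suppose that their difference $z$ is nonzero, so that
$\supp(z)\neq\emptyset$. By \eqref{up}, each non-sink in $\supp(z)$ emits an
edge into $\supp(z)$. Following such edges in this finite set, we reach a sink
or repeat a vertex. So $\supp(z)$ meets $W$, a contradiction.
\end{proof}

\begin{proposition}\label{value}
Let $z\in Z_n$ with $n\ge0$, and let $v\in W\cap\supp(z)$. Then $zv=k\gamma$,
where $k\in K$ and $\gamma$ is a path of length $n$ from $v$ to $v$ without
exits. In particular, $zv\in Kv$ when $n=0$.
\end{proposition}

\begin{proof}
Write $z=\sum_ik_i\alpha_i\beta_i^*$ with $|\alpha_i|=|\beta_i|+n$. Choose a
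path $\mu$ from $v$ to $v$ which is not a proper initial segment of any
$\beta_i$: take $\mu=v$ if $v$ is a sink, and a high power of a cycle otherwise.
By Lemma \ref{basic}(i), each $\alpha_i\beta_i^*\mu$ is zero or a path of length
$|\mu|+n$. Hence each $\mu^*\alpha_i\beta_i^*\mu$ is zero or a path of length
$n$ from $v$ to $v$, and $zv=\mu^*z\mu$ is a linear combination of such paths.

Collect equal paths, and let $\gamma$ be one whose coefficient $k$ is nonzero.
Since $\gamma^*\gamma'=0$ for every other path $\gamma'$ of length $n$, we have
$\gamma^*z=\gamma^*(zv)=kv$. Therefore
$$k\delta=\gamma^*z\delta=z\gamma^*\delta
\quad\text{for every path $\delta$ starting at $v$.}$$
Taking $\delta=\gamma$ gives $zv=k\gamma$. If $\gamma=e_1\dots e_n$ had an exit
$f\neq e_j$ at $s(e_j)$, then taking $\delta=e_1\dots e_{j-1}f$ would give
$k\delta=0$, contrary to Lemma \ref{basic}(iii).
\end{proof}

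For a hereditary set $H$, let $A(H)$ be the set of \emph{arrival paths}
\cite{AA}: the paths whose last vertex, and no earlier one, lies in $H$. In the
notation of \cite{CMMSS2}, $A(H)=H\sqcup F_E(H)$, where $F_E(H)$ consists of the
arrival paths of positive length.

\begin{lemma}\label{arrival}
Let $H$ be hereditary. Then $A(H)$ is finite if and only if $M(H)$ is finite and
$W\cap M(H)\subseteq H$.
\end{lemma}

\begin{proof}
Let $A(H)$ be finite. Then so is $M(H)=\{s(\alpha)\mid\alpha\in A(H)\}$. Suppose
that some $\alpha\in A(H)$ starts in $W\setminus H$. Its source is not a sink,
so it is the source of a cycle $d$, which avoids $H$ because $H$ is hereditary.
Then all the paths $d^j\alpha$ belong to $A(H)$, a contradiction.

Conversely, assume the two conditions. An arrival path repeats no vertex, since
a repeated vertex would lie in $(W\cap M(H))\setminus H$. So it starts in $M(H)$
and has length less than $|M(H)|$. By row-finiteness there are finitely many
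such paths.
\end{proof}

\begin{lemma}\label{extension}
Let $H$ be hereditary with $A(H)$ finite. Suppose that elements $y_v\in vLv$
$(v\in H)$ satisfy $y_{s(e)}e=ey_{r(e)}$ whenever $s(e)\in H$. Then
$$z=\sum_{\alpha\in A(H)}\alpha\,y_{r(\alpha)}\,\alpha^*$$
is central. Its value is $y_v$ at each $v\in H$, and zero on $W\setminus H$.
\end{lemma}

\begin{proof}
For any vertex $v$, both $zv$ and $vz$ equal the sum of the terms with
$s(\alpha)=v$. This sum is $y_v$ if $v\in H$, and it is empty if
$v\in W\setminus H$, by Lemma \ref{arrival}.

Next, $z$ satisfies \eqref{up}. For $v\in H$ this holds because
$y_v=\sum_{s(e)=v}y_vee^*=\sum_{s(e)=v}ey_{r(e)}e^*$. For $v\notin H$ it holds
because the arrival paths starting at $v$ are exactly the paths $e\beta$ with
$s(e)=v$ and $\beta$ an arrival path starting at $r(e)$.

Given an edge $f$, take $v=s(f)$ in \eqref{up}. Multiplying by $f$ on the right
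gives $zf=fz$, and multiplying by $f^*$ on the left gives $f^*z=zf^*$. So $z$
commutes with all the generators.
\end{proof}

\section{The center for a row-finite graph}\label{center}

We recall the classes of vertices that index the center. We then find a basis in
degree zero and in nonzero degree, and finally identify the multiplication.

\begin{definitions}\label{classes}
Call a vertex $w$ a \emph{root} if it lies on a cycle or if $T(w)$ contains no
bifurcation. Let $\sim$ be the equivalence relation on $E^0$ generated by
$$w\sim u\quad\text{whenever $w$ is a root and $u\in T(w)$.}$$
This is the relation of \cite[Definitions 3.8]{CMMSS2}. There it is generated by
the pairs of vertices lying in the tree of one vertex on a cycle, together with
the pairs in which one vertex connects to the other and neither tree contains a
bifurcation.

Put $P=P_l\cup P_c\cup P_{ec}$. Here $P_l$ is the set of \emph{line points},
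whose trees contain no bifurcation and no vertex on a cycle, and $P_c$ is the
set of vertices on cycles without exits. The set $P_{ec}$ consists of the
vertices on \emph{extreme cycles}: the cycles $c$ with exits such that every
path starting in $c^0$ can be extended to end in $c^0$. All the vertices in
$P\cup W$ are roots.

As in \cite[Notation 3.11]{CMMSS2}, $X_f$ is the set of classes
$C\subseteq E^0$ which meet $P$ and for which $\overline C$ and
$F_E(\overline C)$ are finite. (Classes meeting $P$ are hereditary by the next
lemma.)
\end{definitions}

\begin{lemma}\label{class}
Let $C$ be the class of a root. Then:
\begin{enumerate}[\rm (i)]
\item $C$ is hereditary and $W\cap M(C)\subseteq C$.
\item $C\in X_f$ if and only if $M(C)$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). Each $u\in C$ occurs in a generating pair, so $u\in T(w)$ for some root
$w$. Then $T(u)\subseteq T(w)\subseteq C$. A vertex in $W\cap M(C)$ is a root
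whose tree meets $C$, so it belongs to $C$.

(ii). We have $M(\overline C)=M(C)$. By (i) and Lemma \ref{arrival},
$A(\overline C)$ is finite if and only if $M(C)$ is. It remains to see that $C$
meets $P$ when $C$ is finite. Choose $v\in C$ with $|T(v)|$ minimal. Every
$u\in T(v)$ then has $T(u)=T(v)$ and so connects back to $v$. Thus $v$ is a
sink, or it lies on a cycle which has no exits or is extreme.
\end{proof}

\begin{theorem}\label{degreezero}
The elements
$$a_C=\sum_{u\in\overline C}u+\sum_{\alpha\in F_E(\overline C)}\alpha\alpha^*
\qquad(C\in X_f)$$
are pairwise orthogonal idempotents and form a basis of $Z_0$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{extension} with $H=\overline C$ and $y_v=v$. As
$W\cap\overline C\subseteq C$ by Lemma \ref{class}(i), we get $a_C\in Z_0$ and
\begin{equation}\label{avalues}
a_Cv=v\quad(v\in C),\qquad a_Cv=0\quad(v\in W\setminus C).
\end{equation}
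By \eqref{avalues} and Lemma \ref{support}(ii), the $a_C$ are nonzero orthogonal
idempotents, and so they are linearly independent.

Let $z\in Z_0$ and $k\in K$, and let $\lambda$ be a path from a root $w$ to a
vertex $u$. We claim that $zw=kw$ if and only if $zu=ku$. The forward
implication follows from \eqref{down}. Suppose that $zu=ku$. If $w$ lies on a
cycle, then $zw=k'w$ for some $k'\in K$ by Proposition \ref{value}, and the
forward implication forces $k'=k$. Otherwise $\lambda$ has no exits, and
$zw=z\lambda\lambda^*=\lambda(zu)\lambda^*=kw$.

By the claim and Proposition \ref{value}, each class $C$ meeting $W$ has a
scalar $k_C$ such that $zu=k_Cu$ for all $u\in C$. If $k_C\ne0$, then $M(C)$ is
contained in the finite set $\supp(z)$, by Lemma \ref{support}(i). So there are
finitely many such classes, and they belong to $X_f$ by Lemma \ref{class}(ii).
Now $z$ and $\sum_{k_C\ne0}k_Ca_C$ have the same values on $W$, hence are equal.
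\end{proof}

\begin{notation}
Let $\mathcal S$ be the set of cycles $c$ without exits for which $F_E(c^0)$ is
finite. Here and below, cycles that differ by a rotation are identified, so
distinct cycles without exits have no common vertex. For $v\in c^0$, let $c_v$
be the rotation of $c$ starting at $v$. By Lemma \ref{basic}, $c_v$ is
invertible in $vLv$ with inverse $c_v^*$. Taking powers in $vLv$, put
$$b_{c,m}=\sum_{\alpha\in c^0\cup F_E(c^0)}\alpha\,c_{r(\alpha)}^{\,m}\,\alpha^*
\qquad(c\in\mathcal S,\ m\in\mathbb Z).$$
\end{notation}

For each edge $e$ of $c$ we have $c_{s(e)}e=ec_{r(e)}$, and hence
$c_{s(e)}^{\,m}e=ec_{r(e)}^{\,m}$. By Lemma \ref{extension}, $b_{c,m}$ is
central, of degree $m|c|$, and
\begin{equation}\label{bvalues}
b_{c,m}v=c_v^{\,m}\quad(v\in c^0),\qquad
b_{c,m}v=0\quad(v\in W\setminus c^0).
\end{equation}

\begin{theorem}\label{degreen}
For $n\ne0$, the elements $b_{c,m}$ with $c\in\mathcal S$ and $m|c|=n$ form a
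basis of $Z_n$.
\end{theorem}

\begin{proof}
Since $b_{c,m}^*=b_{c,-m}$, we may assume that $n>0$. Linear independence
follows from \eqref{bvalues}.

Let $z\in Z_n$. By Proposition \ref{value}, every $v\in W\cap\supp(z)$ lies on a
cycle $c$ without exits, and $zv=kc_v^{\,m}$ with $k\in K$ and $m|c|=n$. Fix
such $v$ and $c$. By Lemma \ref{support}(i), $M(c^0)$ is contained in $\supp(z)$
and is finite. In particular, any vertex of $W\cap M(c^0)$ also lies on a cycle
without exits. That cycle connects to $c$, so it is $c$. Lemma \ref{arrival} now
gives $c\in\mathcal S$.

The central element $z-kb_{c,m}$ vanishes at $v$, hence on all of $c^0$ by
\eqref{down}. Take one such term $kb_{c,m}$ for each of the finitely many cycles
$c$ that occur. By \eqref{bvalues}, their sum has the same values on $W$ as $z$,
so it equals $z$.
\end{proof}

\begin{notation}\label{index}
For a cycle $c$, let $[c]$ be the class containing $c^0$. Put
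\begin{gather*}
X_f^l=\{C\in X_f\mid C\cap P_l\ne\emptyset\},\qquad
X_f^c=\{[c]\mid c\in\mathcal S\},\\
X_f^{ec}=X_f\setminus(X_f^l\cup X_f^c).
\end{gather*}
\end{notation}

\begin{remark}\label{printed}
In \cite[Notation 3.11]{CMMSS2}, the symbols $X_f^l$, $X_f^c$ and $X_f^{ec}$
stand for the sets of classes in $X_f$ that meet $P_l$, $P_c$ and $P_{ec}$. The
proof given there treats these sets as disjoint, and treats every class in the
second as containing a cycle of $\mathcal S$. Whenever both assumptions hold,
the sets coincide with those of Notation \ref{index}. They hold, for example, in
the graph
$$\xymatrix{
 & \bullet^{u}\ar[dl]\ar[d]\ar[dr] & \\
\bullet^{v_0} & \bullet^{v_1}\ar@(dl,dr)[] &
\bullet^{v_2}\ar@(dl,dr)[]\ar@(dr,ur)[]
}$$
\vspace{4mm}

\noindent
in which $v_i$ carries $i$ loops. Here $X_f=\{\{v_0\},\{v_1\},\{v_2\}\}$, with
one class of each kind.

If we add a loop at $u$, both assumptions fail. The four vertices now form one
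class, which meets $P_l$, $P_c$ and $P_{ec}$, while $\mathcal S=\emptyset$. By
Theorems \ref{degreezero} and \ref{degreen} the center is $K$, whereas the
printed definitions would give $K^2\oplus K[x,x^{-1}]$. The correct condition
for a Laurent summand is not new: it is the one in
\cite[Theorem 3.24]{CMMSS2}, \cite{AA} and \cite{CMMS}.

Also, the first formula of \cite[Theorem 3.27]{CMMSS2} has the set $X$ of all
classes meeting $P$ where $X_f$ is needed. The infinite line
$\bullet\to\bullet\to\cdots$ has $|X|=1$ and zero center.
\end{remark}

\begin{theorem}[Structure theorem]\label{structure}
Let $E$ be a row-finite graph and $K$ a field. Then
$X_f=X_f^l\sqcup X_f^{ec}\sqcup X_f^c$ and, as $K$-algebras,
\begin{align*}
Z(L_K(E))&\cong K^{|X_f\setminus X_f^c|}\oplus K[x,x^{-1}]^{|X_f^c|}\\
&\cong K^{|X_f^l|}\oplus K^{|X_f^{ec}|}\oplus K[x,x^{-1}]^{|X_f^c|}.
\end{align*}
\end{theorem}

\begin{proof}
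Let $c\in\mathcal S$. By Theorem \ref{degreezero}, the nonzero element $b_{c,0}$
can be written as $\sum k_Ca_C$, with distinct $C\in X_f$ and all $k_C\ne0$.
Each of these classes meets $W$, being finite, hereditary and nonempty.
Comparing \eqref{avalues} and \eqref{bvalues} at any $v\in C\cap W$ gives
$v\in c^0$ and $k_C=1$. Therefore
$$[c]\in X_f,\qquad b_{c,0}=a_{[c]},\qquad [c]\cap W=c^0.$$
The last equality shows that $c\mapsto[c]$ is a bijection from $\mathcal S$ onto
$X_f^c$, and that $[c]$ contains no sink. A class in $X_f^l$ does contain a
sink, since it contains the finite tree of a line point. This proves the
partition of $X_f$.

By \eqref{bvalues} and Lemma \ref{support}(ii), $b_{c,m}b_{c,m'}=b_{c,m+m'}$.
For fixed $c$, the elements $b_{c,m}$ are nonzero and have distinct degrees. So
$x^m\mapsto b_{c,m}$ is an algebra isomorphism from $K[x,x^{-1}]$ onto their
span, which we call $R_{[c]}$. For $C\in X_f\setminus X_f^c$, put
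$R_C=Ka_C\cong K$.

Theorems \ref{degreezero} and \ref{degreen} give $Z=\bigoplus_{C\in X_f}R_C$ as
vector spaces. The identity elements $a_C$ of the algebras $R_C$ are pairwise
orthogonal, so this is a direct sum of algebras.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AAS} G. Abrams, P. Ara, M. Siles Molina,
\emph{Leavitt path algebras}, Lecture Notes in Mathematics 2191, Springer, 2017.

\bibitem{AA} A. Alahmadi, H. Alsulami,
\emph{Centers of Leavitt path algebras and their completions},
arXiv:1507.07439.

\bibitem{AC} G. Aranda Pino, K. Crow,
\emph{The center of a Leavitt path algebra},
Rev. Mat. Iberoam. \textbf{27} (2011), 621--644.

\bibitem{CMMS} L. O. Clark, D. Mart\'{\i}n Barquero, C. Mart\'{\i}n Gonz\'alez,
M. Siles Molina,
\emph{Using the Steinberg algebra model to determine the center of any Leavitt
path algebra}, arXiv:1604.01079.

\bibitem{CMMSS1} M. G. Corrales Garc\'{\i}a, D. Mart\'{\i}n Barquero,
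C. Mart\'{\i}n Gonz\'alez, M. Siles Molina, J. F. Solanilla Hern\'andez,
\emph{Centers of path algebras, Cohn and Leavitt path algebras},
arXiv:1209.4375.

\bibitem{CMMSS2} M. G. Corrales Garc\'{\i}a, D. Mart\'{\i}n Barquero,
C. Mart\'{\i}n Gonz\'alez, M. Siles Molina, J. F. Solanilla Hern\'andez,
\emph{Extreme cycles. The center of a Leavitt path algebra},
Publ. Mat. \textbf{60} (2016), 235--263. All numbering and comments on the
wording refer to the version arXiv:1307.5252.

\bibitem{L} V. Lopatkin,
\emph{Derivations of Leavitt path algebras: normal forms, multiplier extensions
and growth}, arXiv:2611.38301.

\bibitem{LO} P. Lundstr\"om, J. \"Oinert,
\emph{Simplicity of Leavitt path algebras via graded ring theory},
arXiv:2211.10233.

\bibitem{S} B. Steinberg,
\emph{A groupoid approach to discrete inverse semigroup algebras},
Adv. Math. \textbf{223} (2010), 689--727.

\end{thebibliography}

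\end{document}
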